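\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fpb}{\overline{\mathbb{F}}_p}
\newcommand{\Po}{\mathbb{P}^1}
\newcommand{\au}{\underline{a}}
\newcommand{\fb}{\underline{f}}
\newcommand{\xb}{\underline{x}}
\newcommand{\tg}{\mathcal{T}_G}

\begin{document}

\title{$\mu$-ordinary abelian covers of $\mathbb{P}^1$ over small finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group of exponent $e$, let $p$ be a prime not dividing $e$, and let $q_0$ be the size of $\F_p(\zeta_e)$. We prove that every family of $G$-covers of $\Po$, with any number of branch points and any inertia type, contains a smooth $\mu$-ordinary curve over each finite field of characteristic $p$ with at least $|G|^2q_0/2$ elements. When $G$ is cyclic, the cubic extension of $\F_p(\zeta_e)$ is always large enough. Over $\fpb$, such curves were shown to exist by Lin, Mantovan and Singhal for at most five branch points and large $p$, and by Blache in general. Our proof rests on a determination of the maximal monomials of the Hasse polynomials of the family.
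\end{abstract}

\maketitle

\section{Introduction}

Abelian covers of $\Po$ are one of the main sources of smooth curves in characteristic $p$ whose Newton polygon and Ekedahl--Oort type can be determined. These invariants are usually computed for the generic member of a family, so the resulting curves are defined over an unspecified finite field. This paper is about the size of that field.

Let $G$ be a finite abelian group of exponent $e$, and let $p\nmid |G|$ be a prime. The irreducible families of $G$-covers of $\Po$ are indexed by monodromy data $(G,r,\au)$, where $r$ is the number of branch points and $\au=(a_1,\dots,a_r)$ is the inertia type. The Jacobians in such a family lie in a Shimura variety of PEL type, determined by $G$ and a signature $\fb$. Its open Newton stratum and its open Ekedahl--Oort stratum coincide \cite[Theorem 1.3.7]{Moonen}. A cover whose Jacobian lies in this stratum is called $\mu$-ordinary, or $(G,\fb)$-ordinary.

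For large $p$, Bouw \cite[Theorem 6.1]{Bouw} showed that the generic cover has the $(G,\fb)$-ordinary $p$-rank. Lin, Mantovan and Singhal \cite[Theorem 1.1]{LMS} proved that it is $(G,\fb)$-ordinary if $r\le 5$ and $p>|G|(r-2)$. Recently Blache \cite[Theorem 1.1]{Blache} removed both assumptions. Since the condition is open, these theorems amount to the existence of one $(G,\fb)$-ordinary cover over $\fpb$. The covers to be avoided are cut out by a polynomial whose degree grows with $r$, so counting its zeros by means of the degree only gives a field of definition which grows with $r$.

We show that a single small field serves for all monodromy data of the group $G$. Throughout, $l$ is the order of $p$ modulo $e$, and $q_0=p^l$ is the size of $\F_p(\zeta_e)$.

\begin{theorem}\label{main}
Let $(G,r,\au)$ be an abelian monodromy datum and $p$ a prime not dividing $|G|$. Let $s$ be the number of distinct elements among $a_1,\dots,a_r$, and set
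\[
B=(s+1)\Big(1+\frac{(|G|-1)(q_0-1)}{2}\Big).
\]
Let $q$ be a power of $p$ with $q>B$; this holds whenever $q\ge |G|^2q_0/2$. Then there is a smooth cover of $\Po$ with monodromy datum $(G,r,\au)$, defined over $\F_q$, whose Ekedahl--Oort type and Newton polygon are $(G,\fb)$-ordinary. The action of $G$ on it is defined over $\F_q(\zeta_e)$.

More precisely, at least $(q-B)^r$ branch configurations over $\F_q$ (Definition \ref{config}) give such a cover.
\end{theorem}

\begin{corollary}\label{degree}
There is a $(G,\fb)$-ordinary cover with monodromy datum $(G,r,\au)$ which is defined, together with its $G$-action, over the extension of degree $d$ of $\F_p(\zeta_e)$, in each of the following cases:
\begin{enumerate}
\item $G$ is cyclic and $d\ge 3$; more generally, $G$ is generated by $t$ elements and $d\ge 2t+1$;
\item $d\ge 2$ and $q_0\ge (s+1)|G|/2$. The last inequality holds if $p\ge |G|^2/2$, and for all $p$ if $s=1$.
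\end{enumerate}
\end{corollary}

Theorem \ref{main} contains the results of \cite{LMS} and \cite{Blache} quoted above, and its proof does not assume them. Any bound valid for all data of $G$ must grow at least linearly with $|G|$ (Remark \ref{sharp}). We do not know whether the degree $3$ for cyclic groups can be lowered (Remark \ref{open}). As an application, we obtain unlikely intersections of the Torelli locus with Newton strata, in unbounded genus, over $\F_{p^3}$ (Remark \ref{unlikely}).

The proof has three steps. First we attach to each nontrivial character $\tau$ of $G$ a Hasse polynomial $H_\tau$ in the branch points, so that a cover is $(G,\fb)$-ordinary exactly when no $H_\tau$ vanishes. This step follows Blache, who uses the method of Ax \cite{Ax} and Stickelberger's congruence. We use different coordinates, which keep the symmetry among the branch points.

The second step is the main one. We find the lexicographically maximal monomial of $H_\tau$, for all $p$ and $r$, and bound the \emph{differences} between its exponents. The use of maximal monomials to prove non-vanishing in this setting goes back to \cite[Section 6]{Bouw} and \cite[Section 6]{LMS}.

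Finally, we pass to the elementary symmetric functions of the branch points of each inertia type. The exponents of the maximal monomial are then replaced by their differences, which are at most $B$ if the points are suitably ordered. We conclude with the footprint bound \cite{GH}, a relative of Alon's Combinatorial Nullstellensatz \cite{Alon}.

Section \ref{pre} fixes notation. Sections \ref{criterion}, \ref{monomial} and \ref{result} carry out the three steps in turn.

\section{Notations and Preliminaries}\label{pre}

\subsection{Abelian covers and their fields of definition}
An abelian monodromy datum $(G,r,\au)$ consists of a finite abelian group $G$ and $r\geq 3$ nonzero elements $a_1,\dots,a_r$ which generate $G$ and have sum zero. Let $\tg=\operatorname{Hom}(G,\Q/\Z)$. For $\alpha\in\Q/\Z$, write $\langle\alpha\rangle$ for its representative in $[0,1)$. Fix a primitive $e$-th root of unity $\zeta_e\in\fpb$.

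Let $\xb=(x_1,\dots,x_r)$ be distinct elements of $\fpb$. For $\tau\in\tg$, let $y_\tau\in\fpb((1/X))$ be the series with leading coefficient $1$ such that
\[
y_\tau^e=\prod_{i=1}^r(X-x_i)^{e\langle\tau(a_i)\rangle}.
\]
It exists because the right side is monic of degree divisible by $e$, and $p\nmid e$. Let $C_{\xb}$ be the smooth projective curve with function field $\fpb(X,y_\tau:\tau\in\tg)$, and let $a\in G$ act by $y_\tau\mapsto\zeta_e^{e\langle\tau(a)\rangle}y_\tau$. By Kummer theory, $C_{\xb}\to\Po$ is the $G$-cover branched at $\xb$ with inertia type $\au$.

\begin{definition}\label{config}
A \emph{branch configuration} is a family of polynomials
\[
F_a(X)=\prod_{i:\,a_i=a}(X-x_i),\qquad a\in\{a_1,\dots,a_r\},
\]
with $x_1,\dots,x_r\in\fpb$ distinct. It is a configuration \emph{over $\F_q$} if all $F_a$ lie in $\F_q[X]$.
\end{definition}

For a configuration over $\F_q$, each $y_\tau$ lies in $\F_q((1/X))$. Hence $\F_q(X,y_\tau:\tau\in\tg)$ has constant field $\F_q$, and it gives a model of $C_{\xb}\to\Po$ over $\F_q$. The action of $G$ is defined over $\F_q(\zeta_e)$.

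\subsection{The $(G,\fb)$-ordinary polygon}
For $\tau\neq0$, set
\[
I_\tau=\{i:\tau(a_i)\ne0\},\qquad f(\tau)=-1+\sum_{i=1}^r\langle\tau(a_i)\rangle .
\]
The integers $f(\tau)\ge0$ form the signature $\fb$. (The convention of \cite{LMS} exchanges $\tau$ and $-\tau$, which does not affect what follows.) We have $f(\tau)+f(-\tau)=|I_\tau|-2$, and the genus of $C_{\xb}$ is $g=\sum_{\tau\ne0}f(\tau)$. Consider the convex polygon
\begin{equation}\label{mu}
\mu_\tau(k)=\frac1l\sum_{j=0}^{l-1}\max\{0,\,k-f(p^j\tau)\},\qquad 0\le k\le |I_\tau|-2 .
\end{equation}
The $(G,\fb)$-ordinary polygon is the polygon whose slopes are those of all the $\mu_\tau$, $\tau\neq 0$, taken together; see \cite[Section 1.2.5]{Moonen} and \cite[Proposition 4.3]{LMPT1}. By \cite[Theorem 1.3.7]{Moonen}, the Jacobian of $C_{\xb}$ has this Newton polygon if and only if its Ekedahl--Oort type is $(G,\fb)$-ordinary. We therefore work only with Newton polygons.

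\subsection{Tight matrices}
For integers $n,j\ge0$, let $[n]_j$ be the remainder of $n$ modulo $p^j$. Let $\sigma(n)$ be the sum of the base $p$ digits of $n$, and $n!_p$ the product of their factorials.

Let $A=(A_1,\dots,A_r)$ and $C=(C_0,\dots,C_k)$ be sequences of non-negative integers with the same sum. A \emph{matrix with margins $(A,C)$} is a matrix $\mathbf n=(n_{iu})$ of non-negative integers with row sums $A_i$ and column sums $C_u$. For $j\geq 0$, set
\[
R_j(\mathbf n)=\sum_i\Big(\sum_u[n_{iu}]_j-[A_i]_j\Big),\qquad
K_j(\mathbf n)=\sum_u\Big(\sum_i[n_{iu}]_j-[C_u]_j\Big).
\]
Each term in parentheses is non-negative. It is $p^j$ times the carry into position $j$ when the corresponding row or column is added up in base $p$.

\begin{definition}
The matrix $\mathbf n$ is \emph{tight} if, for every $j$, at least one of $R_j(\mathbf n)$ and $K_j(\mathbf n)$ is zero.
\end{definition}

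Tight matrices play the role of the minimal solutions of \cite{Blache}.

\begin{lemma}\label{exist}
There is a tight matrix with any given margins.
\end{lemma}

\begin{proof}
Represent each $A_i$ and each $C_u$ by coins of values $1,p,p^2,\dots$, according to its digits. Treat the values in decreasing order. At the value $p^j$, pair as many row coins as possible with column coins. The coins of that value left over are all row coins or all column coins. Change each of them into $p$ coins of value $p^{j-1}$, belonging to the same row or column. Since the two totals agree, nothing is left over at $j=0$.

Let $n_{iu}$ be the total value of the coins of row $i$ that are paired with coins of column $u$. Suppose no row coin of value $p^j$ was changed. Then the paired row coins of value less than $p^j$ have total value $\sum_i[A_i]_j$. This total is at least $\sum_{i,u}[n_{iu}]_j$, so $R_j(\mathbf n)=0$. Otherwise no column coin of value $p^j$ was changed, and $K_j(\mathbf n)=0$ for the same reason.
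\end{proof}

\section{A criterion of $\mu$-ordinariness}\label{criterion}

\begin{definition}\label{hasse}
Let $\tau\ne0$, and put $k=f(\tau)$ and $A_i=A_i(\tau)=(q_0-1)\langle\tau(a_i)\rangle$. Then $\sum_iA_i=(k+1)(q_0-1)$. The \emph{Hasse polynomial} of $\tau$ is
\[
H_\tau=\sum_{\mathbf n}\ \prod_{i=1}^r\prod_{u=0}^k\frac{x_i^{(k-u)n_{iu}}}{n_{iu}!_p}\ \in\F_p[x_1,\dots,x_r],
\]
where $\mathbf n$ runs over the tight matrices with row sums $A_1,\dots,A_r$ and $k+1$ columns, each of sum $q_0-1$.
\end{definition}

The polynomial $H_\tau$ is invariant under exchanging $x_i$ and $x_{i'}$ whenever $a_i=a_{i'}$. This section proves the following statement. As explained in the introduction, the argument is adapted from \cite{Blache}.

\begin{theorem}\label{crit}
The cover $C_{\xb}$ is $(G,\fb)$-ordinary if and only if $H_\tau(\xb)\ne0$ for all $\tau\ne0$.
\end{theorem}

Choose $Q=q_0^N=p^m$ such that all $x_i$ lie in $\F_Q$. Let $\omega$ be the Teichm\"uller character of $\F_Q$, with $\omega(0)=0$ and $0^0=1$. Let $v$ be the $p$-adic valuation with $v(p)=1$.

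The numerator of the zeta function of $C_{\xb}$ over $\F_Q$ is $\prod_{\tau\ne0}L(\tau,T)$. Here $L(\tau,T)=\sum_kc_k(\tau)T^k$ is the $L$-function of the Kummer character defined by $y_\tau$, a polynomial of degree $|I_\tau|-2$. Put $\tilde A_i=(Q-1)\langle\tau(a_i)\rangle$. The place $\infty$ splits completely and $Q-1$ divides $\sum_i\tilde A_i$, so the Euler product gives
\begin{equation}\label{ck}
c_k(\tau)=\sum_{\substack{h\in\F_Q[X]\text{ monic}\\ \deg h\le k}}\ \prod_{i\in I_\tau}\omega(h(x_i))^{\tilde A_i}.
\end{equation}

\begin{proposition}\label{val}
For $0\le k\le |I_\tau|-2$ we have $v(c_k(\tau))\ge m\,\mu_\tau(k)$. For $k=f(\tau)$, equality holds if and only if $H_\tau(\xb)\neq0$.
\end{proposition}

\begin{proof}
\emph{Expansion in Gauss sums.} Let $\psi=\zeta_p^{\operatorname{Tr}}$ be the standard additive character of $\F_Q$, and let $\pi=\zeta_p-1$. Set $\theta(0)=1$, $\theta(Q-1)=-Q/(Q-1)$, and
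\[
\theta(n)=\frac1{Q-1}\sum_{y\ne0}\omega(y)^{-n}\psi(y)\qquad(0<n<Q-1).
\]
For all $z\in\F_Q$, including $z=0$, and all $i\in I_\tau$, orthogonality of characters gives
\begin{equation}\label{fourier}
\begin{split}
(Q-1)\,\theta(\tilde A_i)\,\omega(z)^{\tilde A_i}&=\sum_{y\ne0}\omega(y)^{-\tilde A_i}\psi(yz),\\
\psi(z)&=\sum_{n=0}^{Q-1}\theta(n)\omega(z)^n .
\end{split}
\end{equation}
Stickelberger's congruence \cite[Chapter 1, Theorem 2.1]{Lang} states that
\begin{equation}\label{stick}
\theta(n)\equiv\frac{\pi^{\sigma(n)}}{n!_p}\pmod{\pi^{\sigma(n)+1}}\qquad(0\le n<Q-1).
\end{equation}
Thus $v(\theta(n))=\sigma(n)/(p-1)$, and this formula also holds for $n=Q-1$.

The summand in \eqref{ck} does not change when $h$ is multiplied by a nonzero constant, and it vanishes for $h=0$. So $(Q-1)c_k(\tau)$ is the same sum taken over all $h=\sum_{u=0}^kh_uX^{k-u}$. Apply the first identity of \eqref{fourier} to each $h(x_i)$, with a variable $y_i$, and the second to each $\psi(y_ih_ux_i^{k-u})$. Summing over the $y_i$ and the $h_u$, we obtain
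\begin{equation}\label{expansion}
c_k(\tau)\prod_{i\in I_\tau}\theta(\tilde A_i)=\sum_{\mathbf n}Q^{z(\mathbf n)}(Q-1)^{k-z(\mathbf n)}\prod_{i,u}\theta(n_{iu})\,\omega(x_i)^{(k-u)n_{iu}}.
\end{equation}
Here $\mathbf n=(n_{iu})$, with $i\in I_\tau$ and $0\le u\le k$, runs over the matrices with entries in $\{0,\dots,Q-1\}$ such that
\[
\sum_un_{iu}\equiv\tilde A_i,\qquad \sum_in_{iu}\equiv0\pmod{Q-1},
\]
and $z(\mathbf n)$ is the number of zero columns of $\mathbf n$.

\emph{The lower bound.} For $0\le n\le Q-1$ and $0\le j<m$, let $n^{(j)}$ be obtained by rotating the $m$ digits of $n$ so that the lowest $j$ move to the top. Then
\begin{equation}\label{shift}
p^jn^{(j)}=n+(Q-1)[n]_j,\qquad \sum_{j=0}^{m-1}\frac{n^{(j)}}{Q-1}=\frac{\sigma(n)}{p-1}.
\end{equation}
Put $f_j=f(p^{-j}\tau)$, so that $\sum_i\tilde A_i^{(j)}=(Q-1)(f_j+1)$. The product of the $\theta(\tilde A_i)$ has valuation $\sum_j(f_j+1)$. The term indexed by $\mathbf n$ in \eqref{expansion}, without its factors $\omega(x_i)$, has valuation $\sum_jw_j$, where
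\[
w_j=z(\mathbf n)+\frac1{Q-1}\sum_{i,u}n_{iu}^{(j)} .
\]
The sum of row $i$ of $(n^{(j)}_{iu})$ is congruent to $\tilde A_i^{(j)}$ modulo $Q-1$. As $0<\tilde A_i^{(j)}<Q-1$, it is at least $\tilde A_i^{(j)}$. The sum of a nonzero column is a positive multiple of $Q-1$. Therefore
\begin{equation}\label{wj}
w_j\ge f_j+1+z(\mathbf n)\qquad\text{and}\qquad w_j\ge k+1 .
\end{equation}
It follows that $v(c_k(\tau))\ge\sum_{j=0}^{m-1}\max\{0,k-f_j\}=m\,\mu_\tau(k)$.

\emph{The case of equality.} Let $k=f_0$. We determine the matrices with $w_j=\max\{f_j,k\}+1$ for all $j$. By \eqref{wj} and its proof, the condition for $j=0$ says that $z(\mathbf n)=0$, that the row sums equal $\tilde A_i$, and that the column sums equal $Q-1$. For such a matrix, \eqref{shift} gives
\[
p^j(w_j-f_j-1)=R_j(\mathbf n),\qquad p^j(w_j-k-1)=K_j(\mathbf n).
\]
So the matrices in question are the tight matrices with these margins.

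Write $\mathbf n=\sum_{t=0}^{N-1}q_0^t\,\mathbf n_t$, with the entries of $\mathbf n_t$ in $\{0,\dots,q_0-1\}$. We have $\tilde A_i=\sum_{t=0}^{N-1}q_0^tA_i$, and hence
\[
\sum_i[\tilde A_i]_{tl}=(k+1)(q_0^t-1)=\sum_u[Q-1]_{tl}.
\]
Thus $R_{tl}(\mathbf n)=K_{tl}(\mathbf n)$, and both vanish if $\mathbf n$ is tight. Their vanishing for all $t$ means that every $\mathbf n_t$ has row sums $A_i$ and column sums $q_0-1$. In that case $R_{tl+j}(\mathbf n)=q_0^tR_j(\mathbf n_t)$ and $K_{tl+j}(\mathbf n)=q_0^tK_j(\mathbf n_t)$ for $0\le j<l$. So $\mathbf n$ is tight if and only if every $\mathbf n_t$, completed by zero rows for $i\notin I_\tau$, is one of the matrices of Definition \ref{hasse}.

By \eqref{stick} and \eqref{expansion}, the reduction of $p^{-m\mu_\tau(k)}c_k(\tau)$ modulo $\pi$ is therefore a nonzero constant times $\prod_{t=0}^{N-1}H_\tau(\xb)^{q_0^t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
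Let $\mathrm{NP}_\tau$ be the Newton polygon of $L(\tau,T)$ for the valuation $v/m$. By Proposition \ref{val}, it lies on or above $\mu_\tau$. Hence $C_{\xb}$ is $(G,\fb)$-ordinary if and only if $\mathrm{NP}_\tau=\mu_\tau$ for all $\tau\ne0$. The heights of the right endpoints of the $\mathrm{NP}_\tau$ add up to $g$, and so do those of the $\mu_\tau$. So $\mathrm{NP}_\tau$ and $\mu_\tau$ have the same endpoints.

By \eqref{mu}, the vertices of $\mu_\tau$ are its endpoints and the points with abscissa $f(p^j\tau)$. Thus $\mathrm{NP}_\tau=\mu_\tau$ if and only if $v(c_k(\tau))=m\mu_\tau(k)$ for every $k$ of the form $f(p^j\tau)$. By \eqref{ck}, $c_k(p\tau)$ is the Frobenius conjugate of $c_k(\tau)$, so the two have the same valuation. Also $\mu_{p\tau}=\mu_\tau$. The condition at $k=f(p^j\tau)$ is therefore equivalent to $H_{p^j\tau}(\xb)\ne0$, by Proposition \ref{val}.
\end{proof}

\section{The maximal monomial of the Hasse polynomial}\label{monomial}

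We order monomials lexicographically, with $x_1>x_2>\dots>x_r$. The goal of this section is the following result.

\begin{theorem}\label{lead}
Let $\tau\neq0$ and $A_i=A_i(\tau)$. Then $H_\tau\ne0$, and its maximal monomial $x_1^{E_1}\cdots x_r^{E_r}$ satisfies
\begin{enumerate}
\item $E_i\le(r-i+1)A_i$ for all $i$;
\item $E_i-E_{i'}\le(i'-i+1)A_i$ whenever $i<i'$ and $A_i=A_{i'}$.
\end{enumerate}
\end{theorem}

We will build, row by row, the only tight matrix that contributes to the maximal monomial. We begin by describing the possible first rows of a tight matrix.

\begin{notation}
Let $(A,C)$ be margins with all $A_i$ and $C_u$ in $\{0,\dots,q_0-1\}$. Put
\[
\beta_j=\sum_{u=0}^k[C_u]_j-\sum_{i=1}^r[A_i]_j .
\]
This is a multiple of $p^j$, and it equals $R_j(\mathbf n)-K_j(\mathbf n)$ for every matrix with these margins. For a vector of integers $\nu=(\nu_0,\dots,\nu_k)$ with $0\le\nu_u\le C_u$ and $\sum_u\nu_u=A_1$, put
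\[
\rho_j(\nu)=\sum_u[\nu_u]_j-[A_1]_j,\qquad
\kappa_j(\nu)=\sum_u\big([\nu_u]_j+[C_u-\nu_u]_j-[C_u]_j\big).
\]
Both are non-negative, as is each summand of $\kappa_j(\nu)$, and both vanish for $j=0$ and for $j\geq l$. We call $\nu$ \emph{admissible} if
\[
\rho_j(\nu)\le\max\{\beta_j,0\}\quad\text{and}\quad\kappa_j(\nu)\le\max\{-\beta_j,0\}\qquad\text{for all }j.
\]
The \emph{residual margins} of $\nu$ are $(A_2,\dots,A_r)$ and $C-\nu$.
\end{notation}

\begin{lemma}\label{firstrow}
A matrix $\mathbf n$ with margins $(A,C)$ is tight if and only if its first row $\nu$ is admissible and its other rows form a tight matrix $\mathbf n'$. If $\nu$ is admissible, the numbers $\beta_j'$ attached to the residual margins lie between $0$ and $\beta_j$.
\end{lemma}

\begin{proof}
From the definitions, $\beta_j'=\beta_j-\rho_j(\nu)+\kappa_j(\nu)$, which gives the last assertion. Also
\[
R_j(\mathbf n)=\rho_j(\nu)+R_j(\mathbf n'),\qquad K_j(\mathbf n)=\kappa_j(\nu)+K_j(\mathbf n').
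\]
If $\mathbf n$ is tight, then $R_j(\mathbf n)=\max\{\beta_j,0\}$ and $K_j(\mathbf n)=\max\{-\beta_j,0\}$. So $\nu$ is admissible and $\mathbf n'$ is tight.

Conversely, assume these two properties. If $\beta_j\ge0$, then $\kappa_j(\nu)=0$ and $\beta'_j\ge0$. Hence $K_j(\mathbf n')=0$, and so $K_j(\mathbf n)=0$. If $\beta_j\le0$, the same argument gives $R_j(\mathbf n)=0$.
\end{proof}

In particular, admissible vectors exist, by Lemma \ref{exist}.

\begin{notation}
We call the digit positions $0,\dots,l-1$ \emph{levels}. For $1\le j\le l-1$, draw a \emph{descending arrow} $j\to j-1$ if $\beta_j>0$, and an \emph{ascending arrow} $j-1\to j$ if $\beta_j<0$. A set $S$ of levels is \emph{closed} if no arrow goes from $S$ to its complement $S^c$.

If $n=\sum_jn_jp^j$ in base $p$, write $n|_S=\sum_{j\in S}n_jp^j$. For an interval $J=[j_1,j_2)$ of levels, $n|_J=[n]_{j_2}-[n]_{j_1}$. If $n|_J\ge n'|_J$, then the nonzero digits of $n|_J-n'|_J$ lie in $J$.

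It is convenient to put $C_u=q_0-1$ for $u>k$. These extra columns do not enter the definition of $\beta_j$, and admissible vectors are extended to them by zero.
\end{notation}

\begin{lemma}\label{cut}
If $\nu$ is admissible and $S$ is closed, then for every $u\ge0$
\[
\sum_{u'\le u}\nu_{u'}\ \le\ A_1|_{S^c}+\sum_{u'\le u}C_{u'}|_S .
\]
\end{lemma}

\begin{proof}
Let $J=[j_1,j_2)$ be a maximal interval in $S^c$. There is no arrow $j_2\to j_2-1$, so $\rho_{j_2}(\nu)=0$. Hence
\[
\sum_{u'}\nu_{u'}|_J=A_1|_J-\rho_{j_1}(\nu)\le A_1|_J .
\]
Now let $J=[j_1,j_2)$ be a maximal interval in $S$. There is no arrow $j_2-1\to j_2$, so every summand of $\kappa_{j_2}(\nu)$ is zero. Subtracting the corresponding summand of $\kappa_{j_1}(\nu)$, we find for every $u'$ that
\[
\nu_{u'}|_J+(C_{u'}-\nu_{u'})|_J\le C_{u'}|_J .
\]
In particular $\nu_{u'}|_J\le C_{u'}|_J$. The lemma follows on adding over all the intervals.
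\end{proof}

We now single out margins for which one admissible vector attains a bound of Lemma \ref{cut} for every $u$.

\begin{definition}
A \emph{front} for $(A,C)$ is a sequence $\phi=(\phi_0,\dots,\phi_{l-1})$ of non-negative integers such that
\begin{itemize}
\item[(F1)] the $j$-th digit of $C_u$ is $0$ for $u<\phi_j$, and is $p-1$ for $u>\phi_j$;
\item[(F2)] $\phi_j\le\phi_{j'}$ for every arrow $j\to j'$.
\end{itemize}
\end{definition}

\begin{proposition}\label{step}
Let $\phi$ be a front for $(A,C)$, and let $d_0,\dots,d_{l-1}$ be the digits of $A_1$. Then exactly one admissible vector $\nu$ minimizes $\sum_uu\nu_u$. Its residual margins have a front $\phi'$ such that $\phi_j\le\phi'_j\le\phi_j+1$ for all $j$, and
\begin{equation}\label{cost}
\sum_j\phi_jd_jp^j\ \le\ \sum_uu\nu_u\ \le\ \sum_j\phi'_jd_jp^j .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a partition of the levels.} Let $D$ be the integer whose $j$-th digit is the $j$-th digit of $C_{\phi_j}$, for each level $j$. Call an arrow \emph{flat} if $\phi$ has the same value at its two ends. Among the sets $S$ of levels which no flat arrow leaves, choose one minimizing
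\[
M(S)=A_1|_{S^c}+D|_S .
\]
Divide $S$ into maximal intervals in which consecutive levels are joined by flat descending arrows. Divide $S^c$ into maximal intervals in which consecutive levels are joined by flat ascending arrows. We call all these intervals \emph{blocks}. On a block $J$, the front has a constant value $\phi_J$. We claim that
\begin{equation}\label{blocks}
A_1|_J\ge D|_J\ \text{ if }J\subseteq S,\qquad A_1|_J\le D|_J\ \text{ if }J\subseteq S^c .
\end{equation}

Let $J=[j_1,j_2)$. Suppose that $J\subseteq S$ and $A_1|_J<D|_J$, and put $S'=S\cap[j_2,l)$. A flat arrow leaving $S'$ would have to be $j_2\to j_2-1$ with $j_2\in S$, and the maximality of $J$ excludes this. In $M(S')-M(S)$, the block $J$ contributes at most $-p^{j_1}$, and the lower levels contribute at most $p^{j_1}-1$. So $M(S')<M(S)$, a contradiction.

Suppose next that $J\subseteq S^c$ and $D|_J<A_1|_J$, and put $S'=S\cup[0,j_2)$. A flat arrow leaving $S'$ would have to be $j_2-1\to j_2$ with $j_2\notin S$, which is again excluded. The same estimate gives $M(S')<M(S)$. This proves \eqref{blocks}.

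\emph{Step 2: the vector $\nu$.} We prescribe the digits of $\nu=(\nu_u)_{u\ge0}$ block by block:
\begin{itemize}
\item if $J\subseteq S^c$, let $\nu_{\phi_J}|_J=A_1|_J$;
\item if $J\subseteq S$, let $\nu_{\phi_J}|_J=D|_J$ and $\nu_{\phi_J+1}|_J=A_1|_J-D|_J$;
\item let all other $\nu_u|_J$ be zero.
\end{itemize}
We have $C_{\phi_J}|_J=D|_J$, and the digits of $C_{\phi_J+1}$ in $J$ all equal $p-1$. Together with \eqref{blocks}, this gives
\[
\sum_u\nu_u|_J=A_1|_J,\qquad 0\le \nu_u|_J\le C_u|_J,\qquad (C_u-\nu_u)|_J=C_u|_J-\nu_u|_J
\]
for every block $J$. So $\sum_u\nu_u=A_1$ and $\nu_u\le C_u$. Moreover $\rho_j(\nu)=\kappa_j(\nu)=0$, unless $j-1$ and $j$ lie in the same block $J$. In that case there are two possibilities.

If $J\subseteq S$, then $A_1|_J$ has been written as a sum of two numbers, so $\rho_j(\nu)\le p^j$. The two subtractions $C_u|_J-\nu_u|_J$ require no borrowing, so $\kappa_j(\nu)=0$. The arrow $j\to j-1$ shows that $\beta_j\ge p^j$.

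If $J\subseteq S^c$, then $\rho_j(\nu)=0$. There is only one subtraction, so $\kappa_j(\nu)\le p^j$. The arrow $j-1\to j$ shows that $\beta_j\le-p^j$.

Thus $\nu$ is admissible, provided that $\nu_u=0$ for $u>k$. We check this in Step 4.

\emph{Step 3: the new front.} Put $\phi'_j=\phi_j+1$ for $j\in S$, and $\phi'_j=\phi_j$ otherwise. By construction, $\phi'$ satisfies (F1) for $C-\nu$. It also satisfies (F2) for all the arrows of $(A,C)$. For a flat arrow this holds because the arrow does not leave $S$. For any other arrow $j\to j'$ we have $\phi'_j\le\phi_j+1\le\phi_{j'}\le\phi'_{j'}$.

\emph{Step 4: optimality.} Fix $u\ge0$. By Step 3, the set $S_u=\{j:\phi'_j>u\}$ is closed. It is a union of blocks. For a block $J\subseteq S_u^c$, we have $\sum_{u'\le u}\nu_{u'}|_J=A_1|_J$. For a block $J\subseteq S_u$, condition (F1) for $\phi'$ gives $\nu_{u'}|_J=C_{u'}|_J$ for all $u'\le u$. Hence
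\[
\sum_{u'\le u}\nu_{u'}=A_1|_{S_u^c}+\sum_{u'\le u}C_{u'}|_{S_u}.
\]
By Lemma \ref{cut}, every admissible vector $\tilde\nu$ therefore satisfies
\begin{equation}\label{dominance}
\sum_{u'\le u}\tilde\nu_{u'}\le\sum_{u'\le u}\nu_{u'}\qquad\text{for all }u\geq 0.
\end{equation}
Admissible vectors exist, so the case $u=k$ shows that $\nu_u=0$ for $u>k$. Thus $\nu$ is admissible. By Lemma \ref{firstrow}, the arrows of the residual margins are among those of $(A,C)$, so $\phi'$ is a front for them.

Since $\sum_uu\tilde\nu_u=\sum_{u\ge0}\big(A_1-\sum_{u'\le u}\tilde\nu_{u'}\big)$, the inequalities \eqref{dominance} show that $\nu$ is the only admissible minimizer. Finally,
\[
\sum_uu\nu_u=\sum_j\phi_jd_jp^j+\big(A_1|_S-D|_S\big),
\]
and $0\le A_1|_S-D|_S\le A_1|_S$ by \eqref{blocks}. This gives \eqref{cost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lead}]
Start with the margins of Definition \ref{hasse}. All $C_u$ equal $q_0-1$, so $\phi^{(0)}=(0,\dots,0)$ is a front. Apply Proposition \ref{step} $r$ times, each time to the residual margins of the previous step. We obtain a matrix $\mathbf n$, which is tight by Lemma \ref{firstrow}, and fronts $\phi^{(1)},\dots,\phi^{(r)}$ with $0\le\phi_j^{(i)}-\phi_j^{(i-1)}\le1$.

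Let $\tilde{\mathbf n}\ne\mathbf n$ be another tight matrix, and let $i$ be the first row in which they differ. By Lemma \ref{firstrow}, row $i$ of $\tilde{\mathbf n}$ is admissible for the margins left after the first $i-1$ rows. So $\sum_uu\tilde n_{iu}>\sum_uun_{iu}$, and the monomial of $\tilde{\mathbf n}$ in $H_\tau$ is smaller than that of $\mathbf n$. The latter thus has the nonzero coefficient $\prod_{i,u}(n_{iu}!_p)^{-1}$, and it is the maximal monomial. Its exponents are $E_i=kA_i-\sum_uun_{iu}$.

Let $d_{ij}$ be the digits of $A_i$. By \eqref{cost},
\[
\sum_j\big(k-\phi_j^{(i)}\big)d_{ij}p^j\ \le\ E_i\ \le\ \sum_j\big(k-\phi_j^{(i-1)}\big)d_{ij}p^j .
\]
After the last step the residual sum of column $k$ is zero, so $\phi^{(r)}_j\ge k$ by (F1). Hence $k-\phi_j^{(i-1)}\le r-i+1$, which proves (1). If $i<i'$ and $A_i=A_{i'}$, then
\[
E_i-E_{i'}\le\sum_j\big(\phi_j^{(i')}-\phi_j^{(i-1)}\big)d_{ij}p^j\le(i'-i+1)A_i,
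\]
which proves (2).
\end{proof}

\section{Main result}\label{result}

We now prove Theorem \ref{main} and Corollary \ref{degree}, and then discuss an application and the quality of the bound. We need the following standard form of the footprint bound \cite{GH}.

\begin{lemma}\label{footprint}
Let $P\in\F_q[t_1,\dots,t_r]$ have maximal monomial $t_1^{\varepsilon_1}\cdots t_r^{\varepsilon_r}$ for some monomial order, with all $\varepsilon_i<q$. Then $P$ is nonzero at no fewer than $\prod_i(q-\varepsilon_i)$ points of $\F_q^r$.
\end{lemma}

\begin{proof}
Let $Z\subseteq\F_q^r$ be the zero set of $P$. As a function on $Z$, a monomial divisible by some $t_i^q$, or by $\prod_it_i^{\varepsilon_i}$, is a linear combination of smaller monomials. A monomial order is a well-order, so the remaining monomials span the space of all functions $Z\to\F_q$. Their number is $q^r-\prod_i(q-\varepsilon_i)$, and this bounds $|Z|$.
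\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first renumber the branch points. Fix a list of the $s$ distinct elements occurring in $\au$. Run through this list repeatedly, omitting in the $t$-th pass the elements that occur fewer than $t$ times in $\au$. Number the resulting sequence backwards, as $a_r,a_{r-1},\dots,a_1$.

For an index $i$, let $i^+$ be the least index greater than $i$ with $a_{i^+}=a_i$, if there is one. If $i^+$ exists, then $i$ and $i^+$ belong to consecutive passes, so $i^+-i\le s$. If it does not, then $i$ belongs to the first pass, so $r-i+1\le s$.

Define the \emph{$i$-th gap} of a monomial $\prod x_i^{E_i}$ to be $E_i-E_{i^+}$ if $i^+$ exists, and $E_i$ otherwise. Gaps add when monomials are multiplied. By Theorem \ref{lead}, the $i$-th gap of the maximal monomial of $H_\tau$ is at most $(s+1)A_i(\tau)$.

Now put
\[
\Delta=\prod_{\substack{i<i'\\ a_i\ne a_{i'}}}(x_i-x_{i'})\prod_{\substack{i<i'\\ a_i=a_{i'}}}(x_i-x_{i'})^2,\qquad P=\Delta\prod_{\tau\ne0}H_\tau .
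\]
In the maximal monomial of $\Delta$, the exponent of $x_i$ is $r-i+\#\{i'>i:a_{i'}=a_i\}$. So its gaps are at most $s+1$. If $a_i$ has order $o$, then
\[
\sum_{\tau}\langle\tau(a_i)\rangle=\frac{|G|}{o}\cdot\frac{o-1}{2}\le\frac{|G|-1}{2}.
\]
The gaps $\varepsilon_i$ of the maximal monomial of $P$ therefore satisfy
\[
\varepsilon_i\le(s+1)\Big(1+\sum_{\tau\neq 0}A_i(\tau)\Big)\le B .
\]

Up to sign, $\Delta$ is the product of the discriminants and the pairwise resultants of the polynomials $F_a$. Hence $P$ is invariant under the permutations of the indices that preserve $\au$. Let $t_i$ be the elementary symmetric function of degree $\#\{i'\le i:a_{i'}=a_i\}$ in the variables $x_{i'}$ with $a_{i'}=a_i$. Up to sign, $t_1,\dots,t_r$ are the non-leading coefficients of the $F_a$. By the fundamental theorem on symmetric polynomials, $P\in\F_p[t_1,\dots,t_r]$.

The maximal $x$-monomial of $t_i$ is the product of the $x_{i'}$ with $i'\le i$ and $a_{i'}=a_i$. So the maximal $x$-monomial of $\prod t_i^{\delta_i}$ is the monomial whose gaps are $\delta_1,\dots,\delta_r$. Comparing $t$-monomials by their maximal $x$-monomials thus defines a monomial order on $\F_p[t_1,\dots,t_r]$. For this order, the maximal monomial of $P$ is $\prod t_i^{\varepsilon_i}$.

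Since $\varepsilon_i\le B<q$, Lemma \ref{footprint} gives at least $(q-B)^r$ families of monic polynomials $F_a\in\F_q[X]$, of the prescribed degrees, whose roots $\xb$ satisfy $P(\xb)\ne0$. As $\Delta(\xb)\neq0$, each family is a branch configuration over $\F_q$. By Theorem \ref{crit}, the cover $C_{\xb}$ is $(G,\fb)$-ordinary. The assertions on fields of definition were checked after Definition \ref{config}.

Finally, $|G|\ge2$, $q_0\ge3$ and $s\le|G|-1$ give
\begin{equation}\label{Bbound}
B<\frac{(s+1)|G|q_0}{2}\le\frac{|G|^2q_0}{2}.
\end{equation}
So $q\ge|G|^2q_0/2$ implies $q>B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{degree}]
We have $e<q_0$. If $G$ is generated by $t$ elements, then $|G|\le e^t<q_0^t$, so $B<q_0^{2t+1}$ by \eqref{Bbound}. If $q_0\ge(s+1)|G|/2$, then $B<q_0^2$ by \eqref{Bbound}. This hypothesis holds when $p\ge|G|^2/2$, because $s+1\le |G|$. It also holds when $s=1$, because $G$ is then cyclic of order $e$.
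\end{proof}

\begin{remark}\label{unlikely}
Let $p\ge5$ with $p\equiv2\pmod 3$, and let $G=\Z/3\Z$. Then $q_0=p^2$ and $B\le3p^2<p^3$. Let $g\ge1$ and $0\le t\le(g+2)/3$, with $t\equiv g\pmod2$. Take $(g+2+3t)/2$ branch points of type $1$ and $(g+2-3t)/2$ of type $2$. The signature is $(\frac{g-t}2,\frac{g+t}2)$. By \eqref{mu} and Theorem \ref{main}, there is a smooth curve of genus $g$ over $\F_{p^3}$ with Newton polygon
\[
(0,1)^{g-t}\oplus(\tfrac12,\tfrac12)^{t}.
\]
The corresponding stratum of $\mathcal A_g$ has codimension $t(t+1)/2-\lfloor t^2/4\rfloor$. For $g=3t-2$ and $t$ large, this exceeds $\dim\mathcal M_g=3g-3$. These curves are then unlikely intersections in the sense of \cite{LMPT2}, where examples of this kind are constructed over $\fpb$.
\end{remark}

\begin{remark}\label{sharp}
The dependence on $|G|$ cannot be removed. Let $|G|\ge4$. Let $\au$ list every nonzero element of $G$ once, followed by the negative of their sum if that sum is nonzero. At least $|G|-2$ elements occur exactly once. If the cover and its $G$-action are defined over a field $\F_q$ containing $\zeta_e$, the corresponding branch points are rational. This forces $q\ge|G|-3$.

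A family may also have members over $\F_q$ without having a $(G,\fb)$-ordinary one. Let $q$ be odd, let $G=(\Z/2\Z)^q$, and let $\au$ consist of the standard basis and its sum. A $G$-cover over $\F_q$ with this datum is branched at all the points of $\Po(\F_q)$. Over $\fpb$ it has the quotient $y^2=X^q-X$, of positive genus and $p$-rank $0$. On the other hand $l=1$, so the $(G,\fb)$-ordinary polygon is ordinary.
\end{remark}

\begin{remark}\label{open}
Theorem \ref{main} never applies to the field $\F_p(\zeta_e)$ itself. For cyclic $G$, Corollary \ref{degree} also leaves out its quadratic extension when $q_0<(s+1)|G|/2$. We know of no cyclic monodromy datum for which these two fields fail, and we have not been able to prove that they always suffice.
\end{remark}

\end{document}
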